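\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcorollary}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz regularity of horocycle curvature]{Lipschitz regularity of the curvature of horocycles\\ on nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the horocycles of any smooth closed surface of nonpositive curvature have uniformly Lipschitz geodesic curvature. Equivalently, the leaves of the horocycle foliations are uniformly $C^{1+\mathrm{Lip}}$. This regularity is optimal. It was obtained by Gerber and Wilkinson in 1999 under restrictions on the way the curvature vanishes, and the general case was left open. We also show that the corresponding statement for horospheres is false in every dimension at least three.
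\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed surface of Gaussian curvature $K\le 0$, and let $\tilde M$ be its universal cover. A \emph{horocycle} is a limit of circles in $\tilde M$ whose centers go to infinity along a geodesic ray. The unit normals to horocycles form the stable and unstable \emph{horocycle foliations} of the unit tangent bundle $SM$. If $g$ is smooth and $K<0$, the leaves of these foliations are smooth. This can fail when $K$ has zeros, and in this paper we determine how much regularity always remains. Our main result settles a problem left open by Gerber and Wilkinson \cite{GW}.

\begin{introthm}\label{thm:main}
Let $M$ be a closed surface, and let $g$ be a metric of nonpositive curvature on $M$, of class $C^{4,\alpha}$ for some $0<\alpha\le1$. There is a constant $C$ such that the geodesic curvature $\kappa$ of every circle and every horocycle in $\tilde M$, as a function of arclength, satisfies
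\[
|\kappa(s)-\kappa(s')|\le C|s-s'|\qquad\text{for all } s,s'.
\]
\end{introthm}

Horocycles are the level sets of the \emph{Busemann functions}
\[
b_v(x)=\lim_{R\to\infty}\big(d(x,\gamma_v(R))-R\big),\qquad v\in S\tilde M,
\]
where $\gamma_v$ is the geodesic with initial velocity $v$. We will therefore also obtain

\begin{introcorollary}\label{cor:busemann}
Let $(M,g)$ be as in Theorem \ref{thm:main}. The Hessians $\nabla^2 b_v$ are Lipschitz on $\tilde M$, with a constant independent of $v$. The leaves of the two horocycle foliations of $SM$ are uniformly $C^{1+\mathrm{Lip}}$.
\end{introcorollary}

\begin{remark}
The conclusion cannot be improved, even for real-analytic metrics: Ballmann, Brin and Burns \cite{BBB} found an analytic surface of nonpositive curvature with a horocycle that is not $C^3$. We do not know whether the hypothesis $C^{4,\alpha}$ can be lowered to $C^4$.
\end{remark}

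In nonpositive curvature, Busemann functions are $C^2$ in every dimension, by a theorem of Eberlein; see Heintze and Im Hof \cite{HI}. For closed $C^5$ surfaces, Gerber and Wilkinson proved that the leaves of the horocycle foliations are uniformly $C^{1+1/2}$ \cite[Proposition III]{GW}. They reached $C^{1+\mathrm{Lip}}$ for analytic metrics, and more generally under hypotheses that exclude, in particular, closed geodesics along which $K$ vanishes to infinite order.

The Lipschitz bound is one of the inputs of Chernov's axioms for the statistical study of the geodesic flow. For this purpose Lima, Matheus and Melbourne established it for special families of surfaces, which contain a rotationally symmetric neck around a degenerate closed geodesic \cite[Appendix A]{LMM1} or around a flat cylinder \cite[Section 4]{LMM2}. As they point out, some estimates of \cite{GW} break down in the presence of a flat cylinder. Theorem \ref{thm:main} requires no information on the zero set of $K$.

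\subsection*{Higher dimensions}
Our second result shows that Theorem \ref{thm:main} is special to surfaces. Here it is not only uniformity that fails, but the local regularity of a single horosphere.

\begin{introthm}\label{thm:higher}
For every $d\ge3$ there is a closed $C^\infty$ Riemannian $d$-manifold of nonpositive sectional curvature whose universal cover contains a horosphere that is not locally of class $C^{2,1}$.
\end{introthm}

\subsection*{Strategy of the proofs}
In Section \ref{sec:higher} we prove Theorem \ref{thm:higher} by changing a hyperbolic metric near a closed geodesic. We produce a ray along which a sectional curvature is of size $(t\log t)^{-2}$, while its transverse derivative is of size $(t\log t)^{-1}$. The first quantity is too small to make the corresponding stable Jacobi field decay, and the second is not integrable.

In Section \ref{sec:main} we prove Theorem \ref{thm:main}. Differentiating the Riccati equation expresses $d\kappa/ds$ as the integral, along a radius, of the normal derivative of $K$ against the cube of a Jacobi field (Lemma \ref{lem:formula}). The main point is then to show that a ray like the one above cannot exist on a closed surface. This is the content of the following inequality, in which $\dot\gamma^\perp$ is a unit normal to $\gamma$.

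\begin{introthm}\label{thm:gradient}
Let $(M,g)$ be as in Theorem \ref{thm:main}. There is a constant $C$ such that, for every unit speed geodesic $\gamma$ and every $T>0$,
\begin{equation}\label{eq:gradient}
\int_0^T\big|dK(\dot\gamma^\perp(t))\big|\,dt\le C\Big(1+\int_0^T t\,|K(\gamma(t))|\,dt\Big).
\end{equation}
\end{introthm}

Since $K$ has a sign, Glaeser's inequality \cite{Gl} gives $|dK|\le C\sqrt{|K|}$. If $a_i$ is the integral of $t|K|$ over $[2^i,2^{i+1}]$, this bounds the left side of \eqref{eq:gradient} by $C+C\sum_i\sqrt{a_i}$, which is not controlled by $\sum_i a_i$. We remove this loss by a dichotomy on each time scale. If the normal second derivative of $K$ is usually small along $\gamma$, then Glaeser's inequality can be improved. Otherwise $\gamma$ is confined to a narrow valley of the function $|K|$, and compactness forces it to be almost periodic, with a short period. The normal derivative of $K$ is then nearly equidistributed along $\gamma$, so that the contribution of one scale can be absorbed by those of later scales.

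\section{Preliminaries}\label{sec:prelim}

Section \ref{sub:curv} fixes the notation and records two forms of Glaeser's inequality. Section \ref{sub:fermi} compares two nearby geodesics. Section \ref{sub:elementary} contains two elementary lemmas on functions and sequences that are almost affine.

In this section and in Section \ref{sec:main}, $(M,g)$ is as in Theorem \ref{thm:main}. After passing to a double cover, we assume that $M$ is oriented. The letters $C,c$ denote positive constants that depend only on $(M,g)$ and $\alpha$ and may change from line to line.

\subsection{Derivatives of the curvature}\label{sub:curv}
Put $f=-K\ge0$. This is a $C^{2,\alpha}$ function. For $v\in SM$, let $v^\perp$ be the rotation of $v$ by $\pi/2$, and define
\[
p(v)=df(v^\perp),\qquad q(v)=\nabla^2f(v^\perp,v^\perp),\qquad q_+=\max(q,0).
\]
For the Sasaki distance $d$ on $SM$, the function $p$ is Lipschitz and $q$ is $\alpha$-H\"older. We use the same letters for the lifts of these functions to $\tilde M$ and $S\tilde M$. The function $\phi(s)=f(\exp(sv^\perp))$ satisfies
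\begin{equation}\label{eq:phi}
\phi\ge0,\qquad \phi'(0)=p(v),\qquad |\phi''(s)-q(v)|\le C|s|^\alpha .
\end{equation}

\begin{lemma}\label{lem:glaeser}
\begin{enumerate}
\item We have $|df|\le C\sqrt f$, and $f(x')\le C\big(f(x)+d(x,x')^2\big)$ for all $x,x'$.
\item For every $0<\eta\le1$ we have $|p|\le C\sqrt{(q_++\eta)f}+\eta^{-1/\alpha}f$ on $SM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along any unit speed geodesic, $0\le f(s)\le f(0)+f'(0)s+Cs^2$ for all $s\in\R$. Hence $f'(0)^2\le4Cf(0)$, and both assertions in (1) follow.

For (2) we may assume $f>0$ at the base point. For $0<s\le\eta^{1/\alpha}$, Taylor's formula and \eqref{eq:phi} give $0\le f-|p|s+C(q_++\eta)s^2$. Thus $|p|\le f/s+C(q_++\eta)s$. Take for $s$ the smaller of $\eta^{1/\alpha}$ and $\sqrt{f/(q_++\eta)}$.
\end{proof}

\subsection{Fermi coordinates}\label{sub:fermi}
Let $\tilde\gamma\colon\R\to\tilde M$ be a unit speed geodesic. Since $K\le0$, the map $(t,y)\mapsto\exp(y\,\tilde\gamma'(t)^\perp)$ is a diffeomorphism from $\R^2$ onto $\tilde M$. In these coordinates
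\[
g=J^2dt^2+dy^2,\qquad J_{yy}=fJ,\qquad J(t,0)=1,\qquad J_y(t,0)=0 .
\]
Let $\beta(\tau)=(t(\tau),y(\tau))$ be a second unit speed geodesic, with $t'>0$ at some time. Then $t'>0$ at all times, because $t'$ vanishes only along the geodesics $t=\mathrm{const}$.

\begin{lemma}\label{lem:fermi}
Write $v=\tilde\gamma'(t(\tau))$ and $w=\beta'(\tau)$. There is a continuous function $F$ with $y''=Fy$ such that, at every time when $|y|\le1$,
\begin{gather}
0\le F\le C\big(f(\beta)+y^2\big),\qquad 0\le 1-t'\le y'^2+Cy^2,\label{eq:F}\\
d(v,w)\le C(|y|+|y'|),\label{eq:dist}\\
|p(w)-p(v)-q(v)\,y|\le C\big(|y|^{1+\alpha}+|y'|\big),\label{eq:linear}\\
\big(q(v)-C|y|^\alpha\big)\,|y|\le C\Big(\sqrt{f(\tilde\gamma(t))}+\sqrt{f(\beta)}\Big).\label{eq:valley}
\end{gather}
\end{lemma}

\begin{proof}
The geodesic equations give $t'=J^{-1}\sqrt{1-y'^2}$ and $y''=(1-y'^2)J_y/J$. We may therefore take
\[
F=\frac{1-y'^2}{J(t,y)}\int_0^1 (fJ)(t,sy)\,ds .
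\]
The function $J$ increases with $|y|$, and $1\le J\le1+Cy^2$ for $|y|\le1$. Together with Lemma \ref{lem:glaeser}(1), this proves \eqref{eq:F}.

Parallel transport along the segment $s\mapsto(t,s)$ takes $v$ to $J^{-1}\partial_t$, which makes the angle $\arcsin|y'|$ with $w$. This gives \eqref{eq:dist}. It also shows that $|p(w)-\phi'(y)|\le C|y'|$, where $\phi(s)=f(t,s)$. By \eqref{eq:phi},
\[
|\phi'(y)-p(v)-q(v)y|\le C|y|^{1+\alpha},
\]
so \eqref{eq:linear} follows. Bounding $\phi'(y)$ and $p(v)$ in the last inequality by Lemma \ref{lem:glaeser}(1), we get \eqref{eq:valley}.
\end{proof}

\subsection{Almost affine functions and sequences}\label{sub:elementary}

\begin{lemma}\label{lem:ode}
Let $y''=Fy$ on a compact interval $I$ of length $\ell$, where $F\ge0$ and $\ell\int_IF\le A$. Put $Y=\max_I|y|$. Then
\begin{enumerate}
\item $|y'|\le(2+A)Y/\ell$ on $I$;
\item on some subinterval of length $\ell/(4+2A)$, either $y\ge Y/2$ throughout or $y\le-Y/2$ throughout;
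\item $Y\le e^A\big(|y(\tau)|+\ell|y'(\tau)|\big)$ for every $\tau\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
At some point $|y'|\le2Y/\ell$, and the oscillation of $y'$ is at most $Y\int_IF$. This proves (1). For (2), apply (1) near a point where $|y|=Y$. For (3), apply Gronwall's lemma to
\[
|y(s)|\le|y(\tau)|+\ell|y'(\tau)|+\ell\,\Big|\int_\tau^sF|y|\Big| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sequence}
Let $0<\theta\le1$ and $N\ge2/\theta$. Suppose that real numbers $p_0,\dots,p_N$, $y_0,\dots,y_{N-1}$ and $b$ satisfy
\[
|p_{k+1}-p_k-b\,y_k|\le e,\qquad |y_k|\le Y\qquad(0\le k<N).
\]
Suppose also that $y_k\ge Y/2$ for at least $\theta N$ consecutive indices, or that $y_k\le -Y/2$ for at least $\theta N$ consecutive indices. Then, with $C_\theta$ depending only on $\theta$,
\[
N|b|Y+\max_k|p_k|\le C_\theta\Big(\frac1N\sum_{k=0}^N|p_k|+Ne\Big).
\]
\end{lemma}

\begin{proof}
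Let $m=\lfloor\theta N/2\rfloor\ge\theta N/4$, and let $k_0$ be the first index of the given block. For $k_0\le k<k_0+m$ we have $|p_{k+m}-p_k|\ge m(|b|Y/2-e)$. Summing over these $k$ gives $m^2(|b|Y/2-e)\le\sum_k|p_k|$, which is the bound on $N|b|Y$. The other bound follows from $\max_k|p_k|\le\min_k|p_k|+N(|b|Y+e)$.
\end{proof}

\section{A horosphere that is not of class $C^{2,1}$}\label{sec:higher}

In this section we prove Theorem \ref{thm:higher}. The metric will be a warped product near a closed geodesic, and we begin with the function that defines the warping. For $x=(y,z)\in\R^2$, put
\[
E(y)=e^{-1/|y|},\qquad a(y)=|y|E(y),\qquad V(y,z)=\tfrac12y^4E^2+(1+y^2)z^4+az^3+a^2z^2,
\]
with $E(0)=0$. These functions are $C^\infty$. Moreover $V(x)>0$ for $x\ne0$, and $V(x)=O(|x|^4)$ near the origin.

\begin{lemma}\label{lem:convex}
The function $V$ is convex near the origin.
\end{lemma}

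\begin{proof}
We have $(\frac12y^4E^2)''=(2+6|y|+6y^2)E^2\ge2E^2$. For small $|y|$,
\[
|a'|,\ |a''|\le E^{9/10},\qquad |(a^2)'|,\ |(a^2)''|\le E^{9/5}.
\]
Using Young's inequality, we obtain for small $|y|$
\begin{align*}
V_{zz}&\ge12z^2+6az+2a^2\ge z^2,\\
V_{yy}&\ge2E^2+2z^4-E^{9/10}|z|^3-E^{9/5}z^2\ge2E^2+z^4-CE^{18/5}\ge E^2+z^4,\\
V_{yz}^2&=\big(8yz^3+3a'z^2+2(a^2)'z\big)^2\le C\big(y^2+E^{4/5}\big)\,z^2\,(E^2+z^4).
\end{align*}
Hence $V_{yz}^2\le V_{yy}V_{zz}$ when $|y|$ is small enough.
\end{proof}

\begin{proposition}\label{prop:gluing}
There is a closed smooth $3$-manifold of nonpositive sectional curvature with a closed geodesic $\{x=0\}$ near which the metric is
\begin{equation}\label{eq:model}
dy^2+dz^2+\frac{dt^2}{1-2V(y,z)} .
\end{equation}
\end{proposition}

\begin{proof}
Double a compact orientable hyperbolic $3$-manifold along its totally geodesic boundary (see \cite[Section 3.3]{Th} for an example), and choose a simple closed geodesic in that boundary. Its holonomy is trivial. On a tube $r\le r_1$ around it, the metric is therefore
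\[
dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,dt^2 .
\]
We replace this by $dr^2+h(r)^2d\vartheta^2+\Psi^2dt^2$, where $\Psi$ is a positive function on the disc $r\le r_1$. By the curvature formula for warped products \cite[Section 7]{BO}, the new metric has nonpositive curvature provided that $h''\ge0$ and $\Psi$ is convex for $dr^2+h^2d\vartheta^2$.

Let $\chi\colon[0,\infty)\to[0,1]$ be a smooth cutoff, equal to $1$ near $0$ and supported in $[0,1)$. Define $h$ by
\[
h(0)=0,\qquad h'(0)=1,\qquad h''=(1-\chi(r/\epsilon))\sinh r+\psi_\epsilon(r).
\]
Here $\psi_\epsilon$ is a linear combination of two fixed bump functions supported in $(0,r_1)$, chosen to have the same moments of order $0$ and $1$ as $\chi(r/\epsilon)\sinh r$. Then $\psi_\epsilon=O(\epsilon^2)$, so $h''\ge0$ for small $\epsilon$. Also $h=r$ near $0$ and $h=\sinh r$ near $r_1$. As $h'>0$, the function $\cosh r$ is convex on the new disc.

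Near its center this disc is Euclidean, with coordinates $(y,z)$. There, $\Psi_0=(1-2V)^{-1/2}$ is convex by Lemma \ref{lem:convex}, and $\Psi_0=1+O(r^4)$. Choose a small $r_0$, and then $\mu>0$, so that $(1+\mu)\Psi_0<\cosh r$ on the circle $r=r_0$. The opposite inequality holds at $r=0$. Let $\Psi$ be a regularized maximum of $(1+\mu)\Psi_0$ and $\cosh r$ for $r\le r_0$, and let $\Psi=\cosh r$ for $r\ge r_0$. Then $\Psi$ is smooth and convex, and it equals $(1+\mu)\Psi_0$ near the center. Rescaling $t$ gives \eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Taking products with flat tori, we may assume that $d=3$. We use the manifold of Proposition \ref{prop:gluing}. In its universal cover, a small tube around the lifted geodesic $c(t)=(0,t)$ is a convex set $D\times\R$ with the metric \eqref{eq:model}, where $D$ is a disc centered at $0$.

Translations in $t$ are isometries of this convex tube, so the Busemann function of $c$ has the form $b(x,t)=u(x)-t$, with $u(0)=0$. The function $u$ is convex, and it is $C^2$ by \cite{HI}. The equation $|\nabla b|=1$ reads $|\nabla u|^2=2V$. The integral curves of $-\nabla b$ are the rays asymptotic to $c$. Along such a ray $|x|$ is convex and bounded, hence nonincreasing, and
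\[
\dot x=-\nabla u(x),\qquad \ddot x=\nabla V(x),\qquad \tfrac{d}{d\tau}u(x)=-2V(x).
\]
In particular $V(x(\tau))$ is integrable, and so $x(\tau)\to0$.

For large $\tau$, the function $y(\tau)=1/\log\tau$ solves $\dot y=-y^2E=-\sqrt{2V(y,0)}$. Since $V_z(y,0)=0$, the curves $x=(\pm y(\tau),0)$ with $\dot t=1-2V$ are unit speed geodesics. They satisfy $t=\tau+O(1)$, so they are asymptotic to $c$. After shrinking $D$, the diameter $z=0$ is thus a union of integral curves of $-\nabla u$, and $u_z=0$ on it. Note that
\begin{equation}\label{eq:a}
a(y(\tau))=\frac1{\tau\log\tau}.
\end{equation}

Fix $\tau_0\ge e^4$ such that $(y_0,0)$ is in the interior of $D$, where $y_0=y(\tau_0)$. For small $s\ge 0$, let $x_s=(y_s,z_s)$ be the integral curve of $-\nabla u$ with $x_s(\tau_0)=(y_0,s)$. Since integral curves do not cross, $z_s>0$ when $s>0$. The derivative $\zeta=\partial_sz_s|_{s=0}$ satisfies
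\[
\zeta(\tau_0)=1,\qquad \dot\zeta=-u_{zz}\,\zeta,\qquad \ddot\zeta=V_{zz}\,\zeta=2a(y(\tau))^2\,\zeta .
\]
Therefore $\zeta$ is positive, nonincreasing and convex. By \eqref{eq:a},
\[
1-\zeta(\infty)=\int_{\tau_0}^\infty(\tau-\tau_0)\,\ddot\zeta\,d\tau\le\int_{\tau_0}^\infty\frac{2\,d\tau}{\tau\log^2\tau}\le\frac12 ,
\]
so that $\zeta\ge1/2$.

We now compare $x_s$ with its reflection $\bar x_s=(y_s,-z_s)$. Both curves tend to $0$, and hence
\begin{align*}
u(y_0,s)&=\int_{\tau_0}^\infty\Big(\tfrac12|\dot x_s|^2+V(x_s)\Big)d\tau,\\
u(y_0,-s)&\le\int_{\tau_0}^\infty|\nabla u(\bar x_s)|\,|\dot x_s|\,d\tau\le\int_{\tau_0}^\infty\Big(\tfrac12|\dot x_s|^2+V(\bar x_s)\Big)d\tau .
\end{align*}
We have $V(x_s)-V(\bar x_s)=2a(y_s)z_s^3\ge0$. By Fatou's lemma and \eqref{eq:a},
\[
\liminf_{s\downarrow0}\frac{u(y_0,s)-u(y_0,-s)}{s^3}\ge\int_{\tau_0}^\infty\frac{2\zeta^3}{\tau\log\tau}\,d\tau=\infty .
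\]
If $u$ were $C^{2,1}$ near $(y_0,0)$, this quotient would be bounded, because $u_z(y_0,0)=0$. Inside the tube, the horosphere $b=0$ is the graph $t=u(x)$, so it is not locally $C^{2,1}$.
\end{proof}

\begin{remark}
The same example explains why Theorem \ref{thm:gradient} needs a global argument. On the half-strip $t\ge3$, $|z|\le1$, consider $dz^2+J^2dt^2$, where $J=1+z^4+az^3+a^2z^2$ and now $a=1/(t\log t)$. The curvature is nonpositive and all its derivatives are bounded. Along the geodesic $z=0$ we have $|K|=2a^2$ and $|\partial_zK|=6a$, so \eqref{eq:gradient} fails.
\end{remark}

\section{Lipschitz regularity on surfaces}\label{sec:main}

We return to the notation of Section \ref{sec:prelim}. Section \ref{sub:formula} gives the formula for the derivative of the curvature of a circle. Sections \ref{sub:return} and \ref{sub:equi} analyze a geodesic segment along which the curvature is small. In Section \ref{sub:sum} we sum over the time scales and prove Theorem \ref{thm:gradient}, and in Section \ref{sub:end} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:busemann}.

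Once a unit speed geodesic $\gamma$ is fixed, we write $f(t)$, $p(t)$, $q(t)$ for $f(\gamma(t))$, $p(\dot\gamma(t))$, $q(\dot\gamma(t))$.

\subsection{Differentiating the curvature of a circle}\label{sub:formula}
The computation below is standard. Infinite-time integrals of the same kind, obtained by differentiating the Riccati equation, appear in \cite[Section 4.2]{BEHM}.

\begin{lemma}\label{lem:formula}
Let $x$ lie on the circle of radius $R$ centered at $o\in\tilde M$, and let $\gamma\colon[0,R]\to\tilde M$ be the geodesic from $x$ to $o$. Let $j$ solve $j''=f(t)j$ with $j(0)=1$ and $j(R)=0$. Then the geodesic curvature of the circle satisfies
\[
\Big|\frac{d\kappa}{ds}(x)\Big|=\Big|\int_0^Rj(t)^3\,p(t)\,dt\Big| .
\]
\end{lemma}

\begin{proof}
In polar coordinates around $o$ we have $g=dr^2+J^2d\vartheta^2$, and $\kappa=J_r/J$ satisfies
\begin{equation}\label{eq:riccati}
\kappa_r+\kappa^2=f .
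\end{equation}
Differentiating in $\vartheta$ gives $(J^2\kappa_\vartheta)_r=J^2f_\vartheta$. The quantity $J^2\kappa_\vartheta=JJ_{r\vartheta}-J_rJ_\vartheta$ vanishes at $r=0$. Hence
\[
\frac{\kappa_\vartheta}{J}(R)=\int_0^R\frac{J(r)^3}{J(R)^3}\,\frac{f_\vartheta}{J}(r)\,dr .
\]
It remains to set $t=R-r$ and to note that $j(t)=J(R-t)/J(R)$.
\end{proof}

\subsection{A close return}\label{sub:return}
The next two subsections are devoted to the following statement.

\begin{proposition}\label{prop:equi}
There are constants $C_1,c_1>0$ with the following property. Let $L\ge1$, and let $\gamma$ be a unit speed geodesic with
\begin{equation}\label{eq:small}
\int_0^Lf(t)\,dt\le\frac1L .
\end{equation}
Then every interval $B\subset[0,L]$ satisfies
\[
\int_B|p(t)|\,dt\le C_1\frac{|B|}{L}\int_0^L|p(t)|\,dt+C_1L^{-c_1}.
\]
\end{proposition}

Fix $L$ and $\gamma$ as in the proposition. By Lemma \ref{lem:glaeser}(1) and the Cauchy--Schwarz inequality,
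\begin{equation}\label{eq:CS}
\int_B|p|\le C\sqrt{|B|/L}\qquad\text{for every interval }B\subset[0,L].
\end{equation}
We may therefore assume that $L$ is larger than any given constant depending on $(M,g)$ and $\alpha$, and we do so without further comment. Set
\[
\Lambda=L^{\alpha/100},\qquad\rho=\Lambda^{-1/4},\qquad\eta=\Lambda^{-\alpha/8},\qquad\mathcal E=\{t\in[1,L-1]:q(t)\ge\eta\}.
\]
Note that $\rho^\alpha=\eta^2$ and $\eta\ge\Lambda^{-1/8}$.

Suppose first that $|\mathcal E|\le\eta L$. Then $\int_0^L(q_++\eta)\le C\eta L$. Lemma \ref{lem:glaeser}(2), the Cauchy--Schwarz inequality and \eqref{eq:small} give
\begin{equation}\label{eq:easy}
\int_0^L|p|\le C\sqrt\eta+\Lambda^{1/8}L^{-1}\le CL^{-\alpha^2/1600},
\end{equation}
which proves the proposition in this case. \emph{Until the end of Section \ref{sub:equi} we assume that $|\mathcal E|>\eta L$.}

\begin{lemma}\label{lem:return}
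There are a time $t_1$, a number $P\in[2,\Lambda]$, a lift $\tilde\gamma$ of $\gamma$ and a lift $\beta$ of $\tau\mapsto\gamma(\tau+P)$ with the following properties. Write $\beta(\tau)=(t(\tau),y(\tau))$ in the Fermi coordinates of $\tilde\gamma$, and put $I_0=[t_1-\rho,t_1+\rho]$. Then
\begin{enumerate}
\item $I_0\subset[0,L-P]$, and $q\ge\eta/2$ on $I_0$;
\item $t(t_1)=t_1$ and $t'>0$;
\item $|y|+|y'|\le\Lambda L^{-1/2}$ on $I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal $3$-separated subset of $\mathcal E$ has at least $\eta L/6$ elements. The compact $3$-manifold $SM$ is covered by $C\rho^{-3}$ sets of diameter at most $\rho$. One of these sets contains $\dot\gamma(t)$ for at least $c\rho^3\eta L\ge cL\Lambda^{-7/8}$ of the chosen times. Taking the closest two of them, we find $t_1,t_2\in\mathcal E$ with
\[
3\le t_2-t_1\le C\Lambda^{7/8},\qquad d(\dot\gamma(t_1),\dot\gamma(t_2))\le\rho .
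\]
Choose lifts $\tilde\gamma,\hat\gamma$ of $\gamma$ with $d(\tilde\gamma'(t_1),\hat\gamma'(t_2))\le\rho$. At a time $t_1+P=t_2+O(\rho)$, the geodesic $\hat\gamma$ crosses the line normal to $\tilde\gamma$ at $\tilde\gamma(t_1)$. Put $\beta(\tau)=\hat\gamma(\tau+P)$. Then $2\le P\le\Lambda$, property (2) holds, and $|y|+|y'|\le C\rho$ on $I_0$. Property (1) holds because $t_1\ge1$, $t_2\le L-1$ and $q\ge\eta-C\rho^\alpha=\eta-C\eta^2$ on $I_0$.

To prove (3), note that $\frac12\le t'\le1$ on $I_0$ by \eqref{eq:F}, so that $t(I_0)\subset I_0$. For $\tau\in I_0$ we thus have $q(t(\tau))-C|y(\tau)|^\alpha\ge\eta-C\eta^2\ge\eta/2$, and \eqref{eq:valley} gives
\[
\eta^2y(\tau)^2\le C\big(f(t(\tau))+f(\tau+P)\big).
\]
Integrating and using \eqref{eq:small}, we get $\eta^2\int_{I_0}y^2\le C/L$. Since $F\le C$ on $I_0$, Lemma \ref{lem:ode} applies on $I_0$ with $A=1$. Its part (2) gives $\rho\max_{I_0}y^2\le C\eta^{-2}L^{-1}$. Its part (1) then gives, on $I_0$,
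\[
|y|+|y'|\le C\rho^{-3/2}\eta^{-1}L^{-1/2}\le C\Lambda^{1/2}L^{-1/2}\le\Lambda L^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Almost periodicity and equidistribution}\label{sub:equi}
We now show that this return persists along the whole segment. For a compact interval $I$ with $I_0\subset I\subset[0,L-P]$, write
\[
\ell=|I|,\qquad Y=\max_I|y|,\qquad\sigma=\ell Y .
\]
The number $\sigma$ controls the total displacement of $\gamma$ over all the periods contained in $I$. We call $I$ \emph{admissible} if $\sigma\le L^{-1/10}$. In that case $Y\le\sigma/(2\rho)\le1$. Since $f(\beta(\tau))=f(\tau+P)$, it follows from \eqref{eq:F} and \eqref{eq:small} that
\begin{equation}\label{eq:A}
\ell\int_IF\le C\Big(\frac\ell L+\sigma^2\Big)\le C .
\end{equation}
So Lemma \ref{lem:ode} applies on every admissible interval, with a uniform constant $A$.

For $\tau\in I$, let $\tau_0<\dots<\tau_{N-1}$ be the points of $(\tau+P\Z)\cap I$, and put $\tau_N=\tau_{N-1}+P$.

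\begin{lemma}\label{lem:admissible}
Let $I$ be admissible, with $\ell\ge L^{1/10}$. Then
\begin{equation}\label{eq:sigma}
\sigma\le C\Lambda^3(\ell L)^{-1/2},
\end{equation}
and for every $\tau\in I$,
\begin{equation}\label{eq:max}
\max_{0\le k\le N}|p(\tau_k)|\le C\Big(\frac P\ell\sum_{k=0}^N|p(\tau_k)|+\sigma^{1+\alpha}+\frac\sigma\ell\Big).
\end{equation}
\end{lemma}

\begin{proof}
The ratio $\ell/P\ge L^{1/10}/\Lambda$ is large, so $\ell/(2P)\le N\le2\ell/P$. Also $Y\le\sigma\le1$. By Lemma \ref{lem:ode}(1) we have $|y'|\le CY/\ell$ on $I$. Integrating the second inequality of \eqref{eq:F} from $t_1$, we obtain
\begin{equation}\label{eq:drift}
|t(s)-s|\le C\ell Y^2=C\sigma Y\qquad(s\in I).
\end{equation}
The vector $\beta'(s)$ projects to $\dot\gamma(s+P)$. Hence \eqref{eq:dist} and \eqref{eq:drift} give $d(\dot\gamma(s),\dot\gamma(s+P))\le CY$ for $s\in I$. By the triangle inequality, $d(\dot\gamma(\tau_k),\dot\gamma(\tau))\le CNY\le C\sigma$ for all $k$. Using \eqref{eq:drift} again, we get for $0\le k<N$
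\[
|q(t(\tau_k))-q(\tau)|\le C\sigma^\alpha,\qquad|p(t(\tau_k))-p(\tau_k)|\le C\sigma Y .
\]
We insert these bounds into \eqref{eq:linear} at the time $\tau_k$, and find
\[
\big|p(\tau_{k+1})-p(\tau_k)-q(\tau)\,y(\tau_k)\big|\le CY\big(\sigma^\alpha+\ell^{-1}\big)\qquad(0\le k<N).
\]
The subinterval provided by Lemma \ref{lem:ode}(2) contains at least $\theta N$ consecutive points $\tau_k$, where $\theta>0$ is a uniform constant. Lemma \ref{lem:sequence} therefore yields
\begin{equation}\label{eq:both}
N|q(\tau)|Y+\max_k|p(\tau_k)|\le C\Big(\frac1N\sum_{k=0}^N|p(\tau_k)|+NY\big(\sigma^\alpha+\ell^{-1}\big)\Big).
\end{equation}
Since $NY\le\sigma$, this proves \eqref{eq:max}.

Now take $\tau\in I_0$, so that $q(\tau)\ge\eta/2$. The quantity $\sigma^\alpha+\ell^{-1}\le2L^{-\alpha/10}$ is much smaller than $\eta=L^{-\alpha^2/800}$. The last term of \eqref{eq:both} can thus be absorbed by the first, and we get
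\[
\frac{\eta\sigma}{P}\le C\,\frac P\ell\sum_{k=0}^N|p(\tau_k)|\qquad(\tau\in I_0).
\]
As $|I_0|=2\rho<P$, distinct points $\tau\in I_0$ give disjoint progressions. All of them lie in $I\cup(I+P)$, which is a subinterval of $[0,L]$ of length at most $2\ell$. Integrating over $I_0$ and using \eqref{eq:CS}, we obtain
\[
\frac{\rho\eta\sigma}{P}\le C\,\frac P\ell\,\sqrt{\frac\ell L}.
\]
This is \eqref{eq:sigma}, because $P^2\rho^{-1}\eta^{-1}\le\Lambda^3$.
\end{proof}

\begin{lemma}\label{lem:whole}
The interval $[0,L-P]$ is admissible.
\end{lemma}

\begin{proof}
Consider the intervals $[t_1-r,t_1+r]\cap[0,L-P]$ for $r\ge\rho$. The associated number $\sigma$ depends continuously on $r$. By Lemma \ref{lem:return}(3), it is less than $L^{-1/10}$ for $r=\rho$. If the lemma were false, one of these intervals would have $\sigma=L^{-1/10}$. For this admissible interval, Lemma \ref{lem:ode}(3) and Lemma \ref{lem:return}(3) give
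\[
L^{-1/10}=\ell Y\le C\ell(1+\ell)\Lambda L^{-1/2}.
\]
Since $\Lambda\le L^{1/100}$, this forces $\ell\ge L^{1/10}$. But then \eqref{eq:sigma} gives $L^{-1/10}\le C\Lambda^3L^{-1/2}$, which is false for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
By \eqref{eq:easy}, only the case $|\mathcal E|>\eta L$ remains. By Lemma \ref{lem:whole}, we may apply Lemma \ref{lem:admissible} to $I=[0,L-P]$. Here $\ell\ge L/2$, so $\sigma\le C\Lambda^3/L$.

For $\tau\in[0,P)$, the points $\tau_0,\dots,\tau_N$ are exactly the points of $\tau+P\Z$ in $[0,L]$. At most $|B|/P+1$ of them belong to $B$. Integrating \eqref{eq:max} over $\tau\in[0,P)$, we obtain
\begin{align*}
\int_B|p|&\le\Big(\frac{|B|}P+1\Big)\int_0^P\max_k|p(\tau_k)|\,d\tau\\
&\le C\,\frac{|B|+P}{L}\int_0^L|p|+C(|B|+P)\Big(\sigma^{1+\alpha}+\frac\sigma L\Big).
\end{align*}
We have $\int_0^L|p|\le C$ by \eqref{eq:CS}, and $|B|+P\le2L$. Hence
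\[
\int_B|p|\le C\,\frac{|B|}L\int_0^L|p|+C\big(\Lambda L^{-1}+\Lambda^6L^{-\alpha}+\Lambda^3L^{-1}\big).
\]
The last term is at most $CL^{-\alpha/2}$. The proposition follows, with $c_1=\alpha^2/1600$.
\end{proof}

\subsection{Summing over the scales}\label{sub:sum}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
With $C_1$ as in Proposition \ref{prop:equi}, fix an integer $m\ge1$ such that $C_1m/(2^m-1)\le1/2$, and put $\lambda=2^m$. We first show that
\begin{equation}\label{eq:claim}
\int_0^Ttf(t)\,dt\le\frac1\lambda\quad\Longrightarrow\quad\int_0^T|p|\le C .
\end{equation}
We may assume $T\ge1$. Let $n\ge0$ be the least integer with $\lambda2^n>T$. For $0\le i<n$, the interval $W_i=[2^i,\lambda2^i]$ is contained in $[0,T]$, and
\[
|W_i|\int_{W_i}f\le\lambda\int_{W_i}tf(t)\,dt\le1 .
\]
Proposition \ref{prop:equi}, applied to $\gamma|_{W_i}$ with $B=[2^i,2^{i+1}]$, gives
\[
\int_{2^i}^{2^{i+1}}|p|\le\frac{C_1}{\lambda-1}\int_{W_i}|p|+C_12^{-c_1i}.
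\]
Almost every $t$ belongs to at most $m$ of the intervals $W_i$. Summing over $i$ and using the choice of $m$, we get
\[
\int_1^{2^n}|p|\le\frac12\int_0^T|p|+C .
\]
The rest of $[0,T]$ is contained in $[0,1]\cup[T/\lambda,T]$. The first of these intervals contributes at most $C$. For the second, Lemma \ref{lem:glaeser}(1) gives
\[
\int_{T/\lambda}^T|p|\le C\Big(T\int_{T/\lambda}^Tf\Big)^{1/2}\le C\Big(\lambda\int_0^Ttf(t)\,dt\Big)^{1/2}\le C .
\]
Thus $\int_0^T|p|\le\frac12\int_0^T|p|+C$, which proves \eqref{eq:claim}.

In general, cut $[0,T]$ at times $0=s_0<s_1<\cdots$ so that $\int_{s_k}^{s_{k+1}}(t-s_k)f(t)\,dt$ equals $1/\lambda$ on each piece except the last, where it is at most $1/\lambda$. There are at most $1+\lambda\int_0^Ttf(t)\,dt$ pieces, and \eqref{eq:claim} applies to each of them.
\end{proof}

\subsection{From circles to horocycles}\label{sub:end}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:busemann}]
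Consider a circle of any radius $R$, and let $\gamma$ and $j$ be as in Lemma \ref{lem:formula}. Since $f\ge0$, the function $j$ decreases strictly from $1$ to $0$. Define $s_k\in[0,R)$ by $j(s_k)=2^{-k}$, for $k\ge0$. Integration by parts gives
\[
\int_{s_k}^{s_{k+1}}(t-s_k)f(t)j(t)\,dt=(s_{k+1}-s_k)\,j'(s_{k+1})+j(s_k)-j(s_{k+1})\le2^{-k-1}.
\]
As $j\ge2^{-k-1}$ on $[s_k,s_{k+1}]$, it follows that $\int_{s_k}^{s_{k+1}}(t-s_k)f(t)\,dt\le1$. By Theorem \ref{thm:gradient}, $\int_{s_k}^{s_{k+1}}|p|\le C$. Lemma \ref{lem:formula} now gives
\begin{equation}\label{eq:circles}
\Big|\frac{d\kappa}{ds}\Big|\le\sum_{k\ge0}8^{-k}\int_{s_k}^{s_{k+1}}|p|\le C .
\end{equation}
This proves Theorem \ref{thm:main} for circles.

Next let $r=d(o,\cdot)$ and $e=(\nabla r)^\perp$, so that $\nabla^2r=\kappa\,e^\flat\otimes e^\flat$. On the set $r\ge1$, the Hessian comparison theorem gives $0\le\kappa\le C$. On this set $|\nabla e|=\kappa$ is bounded, the radial derivative of $\kappa$ is bounded by \eqref{eq:riccati}, and its angular derivative is bounded by \eqref{eq:circles}. Therefore
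\[
|\nabla^2r|+|\nabla^3r|\le C\qquad\text{on }\{r\ge1\},
\]
with $C$ independent of $o$.

Take $o=\gamma_v(R)$ and let $R\to\infty$. By the Arzel\`a--Ascoli theorem, the functions $r-R$ converge to $b_v$ in $C^2$ on compact sets, and $\nabla^2b_v$ is Lipschitz with a constant independent of $v$. The geodesic curvature of a level curve of $b_v$ is $\kappa=\Delta b_v$, so Theorem \ref{thm:main} holds for horocycles as well.

Finally, the leaves of the horocycle foliations lift to the curves $s\mapsto\pm\nabla b_v(c(s))$, where $c$ is a level curve of $b_v$ parametrized by arclength. The tangent vector of such a curve has horizontal part $c'$ and vertical part $\pm\kappa c'$. Since $\kappa$ is uniformly bounded and uniformly Lipschitz, the leaves are uniformly $C^{1+\mathrm{Lip}}$.
\end{proof}

\end{document}
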